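# Radio-frequency spectroscopy of $p$-wave contacts beyond linear response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p$-wave contacts $C_v$ and $C_R$ are extracted from radio-frequency (RF) spectra with a linear-response relation, although experiments use Rabi frequencies $\Omega$ comparable to the Fermi energy. We derive the spectrum at finite $\Omega$, for a dilute gas at any detuning and for a gas of any degeneracy at leading order in the interaction range. A probe at detuning $\omega$ shifts the resonance by $\sqrt{\omega^2+\Omega^2}-\omega$, independently of the atomic species. The $\omega^{-3/2}$ term of the spectrum therefore measures $C_R-(m\Omega^2/3)\,\partial C_v/\partial E_d+O(\Omega^4)$, where $E_d$ is the dimer energy, and an $\omega^{-1}$ term appears. The bias persists at high detuning and small transfer fraction. It offers an explanation for the large detuning at which the measured $C_R$ peaks, and we give a protocol that removes it.

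*Introduction*. Tan's contact connects the short-range correlations of a Fermi gas to its thermodynamics [1]. Near a $p$-wave resonance the phase shift obeys $k^3\cot\delta=-1/v-k^2/R$, and there are two contacts, $C_v$ and $C_R$, conjugate to $1/v$ and $1/R$ [2,3]. Suppose that a pulse of duration $t_{\rm RF}$ transfers $N_2$ of $N$ atoms. With $\hbar=k_B=1$, linear response predicts [3,4]

$$
I(\omega)\equiv\frac{2N_2}{\pi\Omega^2t_{\rm RF}}\;\to\;\frac{\sqrt m}{\pi}\left[C_v\,\omega^{-1/2}+\frac{3C_R}{2m}\,\omega^{-3/2}\right].\tag{1}
$$

Luciuk *et al.* applied this relation to $^{40}$K [4], and Nagase *et al.* applied it to $^6$Li [5].

Both experiments left $C_R$ unexplained. It peaks when the dimer energy $E_d=-R/mv$ is about twice the Fermi energy $E_F$. The dimer model of Ref. [4] misses this position, and Ref. [5] leaves its origin open. The second-order virial expansion also fails for $C_R$ in $^6$Li near resonance [5]. Equilibrium contacts have been calculated with pairing fluctuations included [6,7], and $C_v$ has since been measured by counting molecules [8]. None of these works examines Eq. (1) at the drive strengths used, which reach $\Omega\approx2E_F$.

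This article extends Eq. (1) and the virial theory of Ref. [5] to finite $\Omega$. We use the dressed-channel description of collisions, in which RF fields are known to move Feshbach resonances and induce spin flips [9–12]. The closest analytic treatment is that of Rabi-coupled $s$-wave fermions [11]. We also use the expansion of a $p$-wave gas about an atom–dimer mixture [13,4]. The new results are the spectrum at arbitrary drive, Eq. (6), the many-body relation and tail law, Eqs. (9)–(11), and their consequences for the measured contacts.

*Dressed-state scattering*. Atoms in state $|1\rangle$ are coupled to state $|2\rangle$. In the rotating-wave approximation their internal Hamiltonian is

$$
h=-\omega|2\rangle\langle2|+\tfrac{\Omega}{2}\big(|1\rangle\langle2|+|2\rangle\langle1|\big),\qquad\omega>0 .
$$

A pair in $|11\rangle$ with relative momentum $\mathbf k$ couples to three closed-channel orbitals of bare energy $\nu$, with amplitude $gk\chi(k)Y_{1\alpha}(\hat{\mathbf k})$. The form factor $\chi$ is smooth and even, with $\chi(0)=1$ and range $r_0$. All energies are small compared with $1/mr_0^2$.

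As in Ref. [5], we neglect final-state interactions and the dipolar splitting. We also assume that the RF field is far from any transition between closed-channel levels. In $^6$Li the $|1\rangle$–$|2\rangle$ resonance lies about 26 G away [14].

The eigenstates of $h$ are $|+\rangle=c|1\rangle+s|2\rangle$ and $|-\rangle=c|2\rangle-s|1\rangle$, with energies $\Delta/2$ and $\Delta/2-W$, where

$$
W=\sqrt{\omega^2+\Omega^2},\qquad \Delta=W-\omega,\qquad s^2=1-c^2=\frac{\Delta}{2W}.\tag{2}
$$

We take the pulse to switch on and off slowly compared with $1/\omega$. It then loads the atoms into $|+\rangle$ and finally maps $|-\rangle$ onto $|2\rangle$. Hence $N_2$ is the number of atoms that collisions have put into $|-\rangle$.

Label the triplet channels by the number $j=0,1,2$ of $|-\rangle$ atoms. Their thresholds are $e_j=\Delta-jW$, and their weights in $|11\rangle$ are $w_0=c^4$, $w_1=2c^2s^2=\Omega^2/2W^2$, and $w_2=s^4$. These binomial weights satisfy

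$$
\sum_jw_j=1,\qquad\sum_jw_je_j=\Delta-2s^2W=0,\qquad\sum_jw_je_j^2=\frac{\Omega^2}{2}.\tag{3}
$$

Without the drive, the molecular self-energy at relative energy $E=k^2/m$ is

$$
\Sigma(E)=mg^2\!\int_0^\infty\!\frac{q^4\chi^2(q)\,dq}{k^2-q^2+i0}=\Sigma_0-\Sigma_1E-ibk^3+O(bk^4r_0),\tag{4}
$$

with $b=\pi mg^2/2$. The expansion follows from $q^4/(k^2-q^2)=-q^2-k^2+k^4/(k^2-q^2)$. The inverse propagator $E-\nu-\Sigma$ thus equals $b(1/v+k^2/R+ik^3)$, with $1/v=-(\nu+\Sigma_0)/b$ and $1/R=(1+\Sigma_1)/mb$.

With the drive, the self-energy is exactly $\sum_jw_j\Sigma(E-e_j)$. By the first two identities in Eq. (3), the cutoff-dependent part $\Sigma_0-\Sigma_1E$ is unchanged. The inverse propagator is therefore

$$
D^{-1}=b\Big[\frac1v+\frac{mE}{R}+i\sum_jw_jk_j^3\Big],\qquad k_j^2=m(E-e_j).
$$

By the third identity, the remainder in Eq. (4) moves the pole by only $O[mRr_0(E^2+\Omega^2)]$, which we neglect.

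The $T$ matrix is separable, so $S_{ij}=\delta_{ij}-2ib(w_ik_i^3w_jk_j^3)^{1/2}D$. In terms of the collision energy $\epsilon=E-\Delta$ of two $|+\rangle$ atoms,

$$
S_{ij}=\delta_{ij}-\frac{i\sqrt{\gamma_i\gamma_j}}{\epsilon+\Delta-E_d+i\gamma/2},\qquad
\gamma_j=2R\sqrt m\,w_j(\epsilon+jW)^{3/2},\tag{5}
$$

where $\gamma=\gamma_0+\gamma_1+\gamma_2$.

The drive raises the energy of two free atoms by $\Delta$ and leaves the dimer in place, so the resonance moves to $E_d-\Delta$. The closed-channel fraction $1/(1+\Sigma_1)$ has dropped out. The shift is therefore the same for open- and closed-channel-dominated resonances.

*RF spectroscopy*. Consider first a dilute gas at temperature $T$, with $\lambda=\sqrt{2\pi/mT}$ and atom-averaged density $n$. Identical fermions enter channel $j\neq0$ with cross section $\sigma_j=6\pi|S_{j0}|^2/k_0^2$, and each such event transfers $j$ atoms. The transfer rate is $\tfrac12Nn\sum_jj\langle2k_0\sigma_j/m\rangle$. Averaging over the Maxwell distribution $2(\epsilon/\pi T^3)^{1/2}e^{-\epsilon/T}$ gives

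$$
I(\omega)=\frac{12\sqrt2\,Nn\lambda^3}{\pi\Omega^2}\int_0^\infty\frac{d\epsilon}{2\pi}\,
\frac{e^{-\epsilon/T}\,\gamma_0(\gamma_1+2\gamma_2)}{(\epsilon+\Delta-E_d)^2+\gamma^2/4}.\tag{6}
$$

This is the steady transfer rate of an atomic gas at order $n^2$, to all orders in $\Omega$.

As a check, the limit $\Omega\to0$ is

$$
I=\frac{\sqrt m}{\pi\omega^2}\int_0^\infty d\epsilon\,\rho(\epsilon)(\omega+\epsilon)^{3/2},\qquad
\rho=\frac{12\sqrt2}{\pi}\,mNn\lambda^3\,\frac{\sin^2\delta}{k^3}\,e^{-\epsilon/T}.
$$

Its tail is Eq. (1), with $C_v=\int\rho\,d\epsilon$ and $C_R=m\int\epsilon\rho\,d\epsilon$. Since $\partial\delta/\partial v^{-1}=k^{-2}\partial\delta/\partial R^{-1}=\sin^2\delta/k^3$, an integration by parts identifies these with the virial contacts in Eqs. (3) and (4) of Ref. [5].

For a narrow resonance, $\gamma\ll T$ and $\gamma\ll E_d-\Delta$, the Lorentzian in Eq. (6) integrates to

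$$
I(\omega)=\frac{12\sqrt2\,Nn\lambda^3}{\pi\Omega^2}\,e^{-(E_d-\Delta)/T}\,\frac{\gamma_0(\gamma_1+2\gamma_2)}{\gamma}.\tag{7}
$$

From here on, $k_j$ and $\gamma_j$ are evaluated at $\epsilon=E_d-\Delta$.

Linear response thus requires $\Delta\ll T$ and $\gamma_1\ll\gamma_0$. Neither condition involves the density or the pulse length. A transfer fraction that is small and linear in $t_{\rm RF}$ does not establish that Eq. (1) applies.

*Contact dynamics*. We now allow any degeneracy and drop the assumption of equilibrium. We work at leading order in $k_FR\sim k_Fr_0$, keeping $\Omega/E_F$, $\omega/E_F$, and $\gamma_0t_{\rm RF}$ fixed. In the experiments, $k_FR\le0.007$ for $^6$Li and $k_FR\approx0.04$ for $^{40}$K.

The widths $\gamma_j$ are of order $k_FR\,E_F$. So are the medium shifts of the atom and dimer energies, because they involve only momenta of order $k_F$. Nonresonant elastic collision rates are smaller by another power of $k_Fr_0$. Atoms and dimers are therefore sharp quasiparticles [13], and they interconvert according to the golden rule with the couplings of Eq. (5).

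Let $\mathsf n_{\mathbf Q}$ be the $3\times3$ orbital density matrix of dimers with momentum $\mathbf Q$, and let $\Pi=(3/4\pi)\hat{\mathbf k}\hat{\mathbf k}^{\mathsf T}$. Let $f_j$ and $f_j'$ be the occupations of the two dressed atomic states of channel $j$ at momenta $\mathbf Q/2\pm k_j\hat{\mathbf k}$. Define $F_j=f_jf_j'$ and $P_j=1-f_j-f_j'$. Bose-enhanced association and Pauli-blocked dissociation combine to give

$$
\frac{d\mathsf n_{\mathbf Q}}{dt}=\sum_j\gamma_j\int d\hat{\mathbf k}\,\Big[F_j\Pi-\tfrac12P_j\{\Pi,\mathsf n_{\mathbf Q}\}\Big],\tag{8}
$$

where $d/dt$ includes motion in the trap. The occupation of each participating atomic state changes at the rate $8\gamma_j\int d\hat{\mathbf k}\,{\rm tr}[\Pi(P_j\mathsf n_{\mathbf Q}-F_j)]$. This integral is taken at fixed atomic momentum, and the factor 8 is the Jacobian from $\mathbf Q$ to that momentum. Inelastic loss terms may be added; dressing changes their coefficients only at relative order $s^2$.

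For $\omega\gg E_F,T,E_d,\Omega$, these equations simplify in three ways.

1. Both $1-w_0$ and $\gamma_2/\gamma_1$ are $O(\Omega^2/\omega^2)$. To the same relative accuracy, $\gamma_1=R\sqrt m\,\Omega^2(\omega+E_d)^{3/2}/\omega^2$.
2. The fragments from channel 1 occupy a momentum shell of radius $k_1\approx\sqrt{m\omega}$ and thickness of order $k_F$. Their occupation is at most of order $N_2E_F/N\omega$, so $F_1=0$ and $P_1=1$ to that accuracy.
3. A fragment meets a slow atom at a relative energy near $\omega/4$. This matches none of the resonant energies $k_j^2/m$, so the fragments decouple.

What remains is the kinetic equation of an *undriven* gas with dimer energy $E_d-\Delta$ and an additional dimer loss rate $\gamma_1$.

Each dimer carries the contacts $-2m\,\partial E_d/\partial v^{-1}=2R$ and $-2m\,\partial E_d/\partial R^{-1}=2mRE_d$ [4]. We therefore define $\mathcal C(E,\kappa)$ as $2R$ times the time-averaged dimer number of an undriven gas that starts from the same state and evolves for $t_{\rm RF}$ with dimer energy $E$ and additional loss rate $\kappa$. The true pulse-averaged contacts are $C_v=\mathcal C(E_d,0)$ and $C_R=mE_dC_v$.

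A flat-top pulse transfers $N_2=\gamma_1t_{\rm RF}\,\mathcal C/2R$ atoms, so

$$
I(\omega)=\frac{\sqrt m}{\pi}\,\frac{(\omega+E_d)^{3/2}}{\omega^2}\;\mathcal C(E_d-\Delta,\gamma_1)
\left[1+O\!\Big(\frac{\Omega^2}{\omega^2},\frac{N_2E_F}{N\omega}\Big)\right].\tag{9}
$$

This holds to all orders in $\Delta/T$ and $\gamma_1/\gamma_0$, including when inelastic collisions deplete and heat the gas.

For $E_d>0$, a smooth initial distribution, and finite $t_{\rm RF}$, the function $\mathcal C$ is smooth. At fixed $\Omega$ and $t_{\rm RF}$,

$$
\Delta=\frac{\Omega^2}{2\omega}+O(\omega^{-3}),\qquad\gamma_1=R\sqrt m\,\Omega^2\omega^{-1/2}+O(\omega^{-3/2}).
$$

Since $N_2=O(\omega^{-1/2})$, the bracket in Eq. (9) is $1+O(\omega^{-3/2})$. Expanding $\mathcal C$ about $(E_d,0)$ gives the tail law at finite drive,

$$
I(\omega)=\frac{\sqrt m}{\pi}\left[C_v\,\omega^{-1/2}+B\,\omega^{-1}+\frac{3C_R^{\rm RF}}{2m}\,\omega^{-3/2}+O(\omega^{-2})\right],\tag{10}
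$$

$$
B=\sqrt m\,R\,\Omega^2\,\partial_\kappa\mathcal C,\qquad
C_R^{\rm RF}=C_R-\frac{m\Omega^2}{3}\,\partial_E\mathcal C+\frac{m^2R^2\Omega^4}{3}\,\partial_\kappa^2\mathcal C.\tag{11}
$$

The leading term still measures $C_v$. The $\omega^{-1}$ term describes dimer depletion, a form of the power saturation familiar from $s$-wave measurements [15]. The shift of the resonance falls as $1/\omega$, so it enters at the same order as $C_R$. Raising the detuning cannot separate the two.

The function $\mathcal C$ can be found explicitly when the atoms act as a uniform Fermi–Dirac reservoir of volume $V$ and chemical potential $\mu<E/2$. This requires that only a small fraction of the colliding atoms be removed. Put $a=(Q^2/4m+E-2\mu)/2T$ and $u=\hat{\mathbf k}\cdot\hat{\mathbf Q}$. Then

$$
P_0=\frac{\sinh a}{\cosh a+\cosh(Qk_0u/2mT)},\qquad F_0=\frac{P_0}{e^{2a}-1}.
$$

The matrix $\int P_0\Pi\,d\hat{\mathbf k}$ has eigenvalues $p_1=\tfrac32\int_{-1}^1u^2P_0\,du$ and $p_2=p_3=\tfrac34\int_{-1}^1(1-u^2)P_0\,du$. For a pulse long compared with the dimer relaxation time, the stationary solution of Eq. (8) gives

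$$
\mathcal C(E,\kappa)=2RV\sum_{\alpha=1}^3\int\frac{d^3Q}{(2\pi)^3}\,\frac{1}{e^{2a}-1}\,\frac{\gamma_0p_\alpha}{\gamma_0p_\alpha+\kappa},\qquad\gamma_0=2R\sqrt m\,E^{3/2}.\tag{12}
$$

In the Boltzmann limit this becomes $12\sqrt2\,RNn\lambda^3e^{-E/T}\gamma_0/(\gamma_0+\kappa)$. Equation (9) then agrees with Eq. (7), which was obtained without kinetic theory. In that limit,

$$
B=-\frac{\Omega^2}{2E_d^{3/2}}\,C_v,\qquad
\frac{C_R^{\rm RF}}{C_R}=1+\frac{\Omega^2}{3TE_d}+\frac{\Omega^4}{6E_d^4}.\tag{13}
$$

The small parameter $k_FR$ does not appear in either relative correction.

*Magnetic field dependence*. Let the pulse begin at the interaction quench, as in Ref. [5]. Then $\mathcal C(E,0)$ is the curve $C_v(E)$ that a weak pulse would record. Through order $\Omega^2$, Eq. (11) becomes a relation with no adjustable parameter,

$$
C_R^{\rm RF}=mE_dC_v-\frac{m\Omega^2}{3}\frac{dC_v}{dE_d}.\tag{14}
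$$

The drive lowers $C_R^{\rm RF}$ where $C_v$ rises and raises it where $C_v$ falls.

This displacement obeys a sum rule. Let $\bar E_v$ and $\sigma_v^2$ be the mean and variance of the curve $C_v(E_d)$. The curve vanishes at $E_d=0$, where $\gamma_0=0$, and decays at large $E_d$. Integration by parts gives

$$
\int C_R^{\rm RF}dE_d=m\int E_dC_v\,dE_d,\qquad
\int E_dC_R^{\rm RF}dE_d=m\int\Big(E_d^2+\frac{\Omega^2}{3}\Big)C_v\,dE_d .
$$

To this order, the centroid of $C_R^{\rm RF}$ is therefore

$$
\bar E_R=\bar E_v+\frac{\sigma_v^2+\Omega^2/3}{\bar E_v}.\tag{15}
$$

It lies beyond the centroid of $C_v$ for every species, temperature, and loss rate. The term $\sigma_v^2$ is intrinsic, and the term $\Omega^2/3$ is due to the probe.

The drive also widens the range of fields over which a signal appears. At $T=0$, the Fermi sea with no dimers is a stationary solution of Eq. (8) if $k_0>k_F$. If $0<k_0<k_F$, then $F_0>0$ at small $Q$ and dimers form. The signal therefore ends at

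$$
E_d^{\max}=2E_F+\sqrt{\omega^2+\Omega^2}-\omega,\tag{16}
$$

whereas both true contacts end at $2E_F$. Between these two edges only the low-frequency part of the spectrum survives, and a fit to Eq. (1) attributes it to $C_R$.

The $^{40}$K experiment had a peak Rabi frequency of about 70 kHz and a Fermi energy of about 30 kHz [4]. For a fit starting at $\omega=5E_F$, Eq. (16) gives $E_d^{\max}=2.5E_F$. The observed edges, as summarized in Ref. [5], are $2E_F$ for $C_v$ and $2.5E_F$ for $C_R$.

The position of the maximum can be examined within the model of Ref. [4], which assumes that the trapped gas follows its ground state without depletion. In that model $\mathcal C=RN(1-y^3)$ for $y=E/2E_F<1$, and $\mathcal C=0$ beyond. Equation (11) gives

$$
\frac{C_R^{\rm RF}}{k_FN}=k_FR\left[y-y^4+\frac{\Omega^2}{4E_F^2}\,y^2\right],\qquad y<1.\tag{17}
$$

The derivative of the bracket, $1-4y^3+\Omega^2y/2E_F^2$, has a single positive zero. The maximum lies at $E_d=1.26E_F$ for $\Omega=0$ and reaches the edge $2E_F$ at $\Omega=\sqrt6E_F$. At the $^{40}$K peak drive it lies at $1.9E_F$ and is followed by a sudden drop to zero. This is the position and shape reported in Ref. [4].

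For $^6$Li, Ref. [5] gives power-law exponents for the two spectra in its Figs. 1(b) and 1(c). Its parameters yield $E_d/2\pi=2.36\ {\rm MHz/G}\times\delta B$. Its maximum Rabi frequency, 36.5 kHz after averaging over a Blackman envelope, corresponds to 87 kHz at the peak. The table lists the mean exponent $\ln[I(20E_F)/I(5E_F)]/\ln4$ from Eq. (7) for three values of $\Omega/2\pi$.

| Spectrum | $E_d/E_F$ | $T/T_F$ | $\Omega\to0$ | 36.5 kHz | 87 kHz | Measured [5] |
|---|---|---|---|---|---|---|
| 1(b), $T_F=5.6\ \mu$K | 0.83 | 1.0 | −0.62 | −0.61 | −0.56 | −0.50(2) |
| 1(c), $T_F=2.0\ \mu$K | 3.5 | 0.3 | −0.90 | −1.00 | −1.43 | −1.56(7) |

The drive moves the two exponents in opposite directions, in each case toward the measurement. Near resonance, depletion dominates and flattens the spectrum. This lowers the fitted $C_R$, which is consistent with zero in spectrum 1(b), although $C_R=mE_dC_v$ would give $C_R/k_FN\approx1.6\times10^{-3}$. Far from resonance, the shift dominates and steepens the spectrum.

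These comparisons show the sign and size of the effect, but they are not fits. The intensities and frequency windows are assumed, and a Blackman pulse acts more weakly than a flat pulse of the same peak height. The table also omits Pauli blocking, dimer loss, and further collisions of the fragments. Moreover, thermal dimers at $0.3T_F$ are too few to account for the height of spectrum 1(c), with or without the shift. We do not explain that height.

Finally, Eq. (9) shows how to remove the bias at finite power.

1. At each $\omega$, offset the magnetic field during the pulse so that the dimer energy rises by $\Delta$. For spectrum 1(c) at $\omega=5E_F$ and peak drive, the offset is 7 mG.
2. Adjust $\Omega$ so that $N_2$ is the same at every $\omega$, staying in the range where $N_2$ increases with power.

The first step holds the first argument of $\mathcal C$ at $E_d$. Because $N_2\propto\gamma_1\mathcal C(E_d,\gamma_1)$, the second step holds $\gamma_1$ fixed. It implies $\Omega^2\propto\omega^{1/2}$ at large $\omega$, so the corrections of order $\Omega^2/\omega^2$ lie beyond the $C_R$ term.

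The spectrum then has the form of Eq. (1), multiplied by the constant $\mathcal C(E_d,\gamma_1)/C_v$. The $\omega^{-1}$ term disappears, and $C_R/C_v$ is correct to all orders in the depletion, up to a relative error of order $N_2/N$. A power scan at a single frequency calibrates the constant.

*Conclusions*. We have derived the RF spectrum of a resonant $p$-wave Fermi gas at finite Rabi frequency. The standard contact relation and the virial contacts are its weak-drive limits. At the drive strengths used so far, the probe can change the coefficient identified with $C_R$ by an amount comparable to $C_R$ itself. Published RF values of $C_R$ should therefore be checked for this bias before they are compared with equilibrium theory. Equations (14) and (16) provide a direct test: the apparent $C_R$ and its upper edge should change with RF power, while the asymptotic $C_v$ should not.
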